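\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prp*}{Proposition}
\newtheorem*{fact*}{Fact}
\newenvironment{prf}{{\bf Proof.}}{\hfill $\Box$ \\[-1.0ex]}
\newcommand{\GU}{\mbox{\rm GU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\text{\rm wt}}

\begin{document}
\title[Cores and crystal graphs]{Cores of partitions and the crystal graphs
of finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{20C33, 17B37, 05E10}
\keywords{Harish-Chandra series, unitary group, Fock space, crystal graph,
abacus, core}

\begin{abstract}
Gerber, Hiss and Jacon proved that a partition labelling a highest weight
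vertex in one of the crystal graphs attached to the finite unitary groups has
a triangular $e$-core, and that this core determines the connected component
of the vertex. A short proof of both statements is given. We count beads on
an abacus, and need neither periodic symbols, nor level-rank duality, nor a
distinction of cases. The proof also determines the shift of the colours in
the isomorphism of components.
\end{abstract}

\maketitle

\section{Introduction}

The unipotent modules of the unitary group $\GU_n(q)$ in a non-defining prime
characteristic~$\ell$ are labelled by the partitions of~$n$. Suppose that the
order~$e$ of~$-q$ modulo~$\ell$ is odd and at least~$3$. Gerber, Hiss and
Jacon~\cite{GHJ} conjectured that the weak Harish-Chandra series of these
modules are given by the connected components of the crystal graphs of certain
Fock spaces of level~$2$. Here a partition is viewed as a charged bipartition
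by means of its $2$-core and $2$-quotient, and the weakly cuspidal modules
correspond to the highest weight vertices. The conjecture has since been
proved by Dudas, Varagnolo and Vasserot~\cite{DVV}.

The main result of~\cite{GHJ} on these graphs comes in two parts. If a
partition labels a highest weight vertex, then its $e$-core is a $2$-core
\cite[Theorem~7.6]{GHJ}. Moreover, the connected components containing the
partition and its $e$-core are isomorphic, up to a shift of the colours
\cite[Theorem~7.8]{GHJ}. Our purpose is to give a simpler proof of this
result. (The theorems of~\cite{GHJ} on modules and their endomorphism algebras
are independent of it and are not discussed here.)

The paper is arranged as follows. Section~\ref{Abaci} contains the definitions
and rewrites the crystal rule on the abacus of the partition. The proof is in
Section~\ref{Main}, and can be summarized in three sentences. A partition has
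the same crystal weight as its $e$-core. For an $e$-core, this weight is
dominant only if there is no removable $2$-hook. Hence the $e$-core of a highest
weight vertex is a $2$-core, and is a highest weight vertex of the same
weight. Section~\ref{Further}, which is not needed for the proof, obtains the
other properties of the crystal graph established in \cite[Section~7]{GHJ},
each in a few lines.

We end with a comparison to earlier work. In~\cite{GHJ} the $e$-hooks are
removed one by one, in such a way that each intermediate partition labels a
highest weight vertex. This rests on the characterization of these vertices
by totally periodic symbols, due to Jacon and Lecouvey
\cite[Theorem~5.9]{JL}. The weights are then compared by following the reduced
words through some twenty cases \cite[Lemma~7.7]{GHJ}. Another approach,
sketched in \cite[7.6]{GHJ}, uses Uglov's commuting actions of two quantum
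groups~\cite{Uglov}; the corresponding commutation of crystals was worked out
by Gerber~\cite{Gerber}. We use none of these results. The first part of the
theorem is proved from the definitions. For the second part we use in
addition, exactly as in \cite[7.7]{GHJ}, that a connected component is
determined by its highest weight.

Our ingredients are elementary and have precedents. The abacus is that
of \cite[7.2]{GHJ}. Up to sign, the weight is the \emph{hub} of
Fayers~\cite{Fayers}, and its invariance under bead moves is familiar from the
block theory of Ariki-Koike algebras. So is the principle that a core has no
addable and removable nodes of the same residue; see \cite{Fayers,JLCores,DJ}
for this circle of ideas. For the unitary groups, the relation between weights
and blocks is in~\cite{DVV}, where the weight of a weakly cuspidal module is
computed, and where \cite[Theorem~7.6]{GHJ} is quoted for the shape of its
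$e$-core. What we add is the observation that only the dominance of the weight
has to be carried from a partition to its $e$-core. The hooks may then be
removed in any order, and both parts of the theorem follow at once.

\section{Crystal graphs and abaci}
\label{Abaci}

Throughout, $e \geq 3$ is an odd integer, and congruences are modulo~$e$.

\subsection{}
\label{Notions}
An \emph{abacus} is a subset $\fA \subseteq \Z$ containing all sufficiently
small and no sufficiently large integers. Its elements are \emph{beads}, the
other integers are \emph{holes}. The \emph{partition} of~$\fA$ has as its
$a$th part the number of holes below the $a$th largest bead. The \emph{charge}
of~$\fA$ is the number of positive beads minus the number of non-positive
holes. An abacus is determined by its partition and its charge. Moving a bead
to a hole preserves the charge. Translating by $d \in \Z$ preserves the
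partition and adds~$d$ to the charge.

Removing an $h$-hook from the partition means moving a bead~$y$ to a hole
$y - h$. Doing so as long as possible, we reach the \emph{$h$-core} of~$\fA$,
whose partition is the $h$-core of the partition of~$\fA$ (see
\cite[Section~2.7]{JK}). The partitions which are $2$-cores are the
$\Delta_t := (t, t-1, \ldots, 1)$, $t \geq 0$.

Let~$\lambda$ be the partition of~$\fA$. Translate~$\fA$ so that all negative
integers are beads and the number of non-negative beads is odd. The
\emph{$2$-quotient} of~$\lambda$ consists of the partitions of
$\{ j \mid 2j \in \fA \}$ and $\{ j \mid 2j+1 \in \fA \}$, in this order. For
a bipartition $\mu = (\mu^1,\mu^2)$, let $\Phi_t(\mu)$ be the partition with
$2$-core~$\Delta_t$ whose $2$-quotient is $(\mu^1,\mu^2)$ for even~$t$ and
$(\mu^2,\mu^1)$ for odd~$t$.

\subsection{}
\label{Crystal}
Let $\bc = (c_1,c_2) \in \Z^2$. The crystal graph $\cG_{\bc,e}$ has a vertex
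$|\mu,\bc\rangle$ for each bipartition~$\mu$. The node in row~$a$ and
column~$b$ of the $k$th component has \emph{content} $b - a + c_k$. For
$i \in \Z/e\Z$, list the addable and removable nodes of~$\mu$ with content
congruent to~$i$ by increasing content, putting the second component first in
case of a tie. Writing~$A$ for an addable and~$R$ for a removable node gives
the \emph{$i$-word} of the vertex. Cancel factors~$RA$ as long as possible.
If some~$A$ survives, there is an arrow of colour~$i$ which adds the node of
the last surviving~$A$. We have a \emph{highest weight vertex} if no~$R$
survives for any~$i$.

For a vertex~$u$, let $\wt_i(u)$ be the number of letters~$A$ minus the number
of letters~$R$ in its $i$-word. This number is not affected by the
cancellations. The \emph{weight} $\wt(u) := (\wt_i(u))_i$ is \emph{dominant}
if all its entries are non-negative. Thus a highest weight vertex has dominant
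weight.

Write $B(u)$ for the connected component of~$u$. If~$u$ is a highest weight
vertex, $B(u)$ is the crystal graph of the simple
$\mathcal{U}'_v(\widehat{\mathfrak{sl}_e})$-module with highest weight
$\sum_i \wt_i(u) \Lambda_i$, the~$\Lambda_i$ being the fundamental weights
(see \cite[Theorems~3.7, 3.8]{JMMO} and \cite[Theorems~2,~3]{Kashiwara}, or
\cite[Chapter~6]{GJ}). We use this standard result in the following form.

\begin{fact*}
If~$u$ and~$u'$ are highest weight vertices of $\cG_{\bc,e}$ and
$\cG_{\bc',e}$ with $\wt(u) = \wt(u')$, there is a colour preserving
isomorphism $B(u) \simeq B(u')$ sending~$u$ to~$u'$.
\end{fact*}

\subsection{}
\label{Words}
Given $|\mu,\bc\rangle$, put
$\fB^k := \{ \mu^k_a - a + c_k + 1 \mid a \geq 1 \}$ for $k = 1, 2$, and
$$\fA(\mu,\bc) := \{ 2j + e \mid j \in \fB^1 \} \cup
\{ 2j \mid j \in \fB^2 \}.$$
As~$e$ is odd, every abacus arises from exactly one pair $(\mu,\bc)$. We thus
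identify the abaci with the vertices of the disjoint union~$\cG$ of the graphs
$\cG_{\bc,e}$, $\bc \in \Z^2$.

\begin{lem*}
The $i$-word of an abacus~$\fA$ is obtained by running through the integers
$x \equiv 2i$ in increasing order, writing
$$A \text{ if } x \in \fA,\ x + 2 \notin \fA, \qquad
R \text{ if } x \notin \fA,\ x + 2 \in \fA.$$
Adding the node of the letter~$A$ at~$x$ moves the bead~$x$ to $x + 2$. In
particular, $\fA \mapsto \fA + d$ is an automorphism of~$\cG$ which
adds~$\kappa$ to all colours, where $2\kappa \equiv d$.
\end{lem*}
\begin{prf}
Adding a node of content~$j$ to~$\mu^k$ is the same as moving the bead~$j$
of~$\fB^k$ to a hole $j+1$. In~$\fA$ this moves a bead from~$x$ to $x + 2$,
where $x = 2j + e$ if $k = 1$, and $x = 2j$ if $k = 2$. Removing the node is
the reverse move. We have $j \equiv i$ if and only if $x \equiv 2i$. Finally,
$2j < 2j + e < 2(j+e)$ shows that the nodes are listed by increasing~$x$.
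\end{prf}

\subsection{}
\label{Labels}
For $t \geq 0$ put $\bc_t := (t + (1-e)/2, 0)$. The abacus
$$\fD_t := \fA((-,-),\bc_t) = \Z_{\leq 0} \cup \{ 1, 3, \ldots, 2t+1 \}$$
has partition~$\Delta_t$ and charge $t + 1$.

\begin{lem*}
The abacus $\fA(\mu,\bc_t)$ has partition $\Phi_t(\mu)$ and charge $t+1$.
\end{lem*}
\begin{prf}
Removing all nodes of~$\mu$ shows that its $2$-core is~$\fD_t$. So its charge
is $t+1$, and for large~$n$ it has $n + t + 2$ beads $x \geq -n$. To read off
the $2$-quotient we therefore translate by a large~$n$ with $n + t$ odd. The
beads belonging to~$\mu^1$ then become even exactly if~$t$ is even, as
required.
\end{prf}

\section{The $e$-core of a highest weight vertex}
\label{Main}

\subsection{}
\label{Key}
The theorem will be read off from the following proposition.

\begin{prp*}
Let~$\fA$ be an abacus and~$\fC$ its $e$-core. Then $\wt(\fA) = \wt(\fC)$, and
this weight is dominant if and only if~$\fC$ is a $2$-core.
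\end{prp*}
\begin{prf}
Let~$\chi$ be the characteristic function of~$\fA$. By Lemma~\ref{Words},
$$\wt_i(\fA) = \sum_{x \equiv 2i} \bigl( \chi(x) - \chi(x+2) \bigr),$$
a sum with finitely many non-zero terms. Moving a bead from~$y$ to $y - e$
lowers one value of~$\chi$ by~$1$ and raises another one, in the same residue
class, by~$1$. The sum does not change, and so $\wt(\fA) = \wt(\fC)$.

Since~$\fC$ is an $e$-core, the sets
$$\{ x \equiv 2i \mid x \in \fC \} \quad\text{and}\quad
\{ x \equiv 2i \mid x + 2 \in \fC \}$$
are initial segments of $2i + e\Z$. One of them contains the other, so the
$i$-word of~$\fC$ does not contain both letters. Hence $\wt_i(\fC) \geq 0$ if
and only if this word contains no~$R$. As~$2i$ runs through all residues,
$\wt(\fC)$ is dominant if and only if $x + 2 \in \fC$ implies $x \in \fC$ for
all $x \in \Z$, that is, if and only if~$\fC$ is a $2$-core.
\end{prf}

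\subsection{}
\label{MainTheorem}
We obtain \cite[Theorems~7.6 and~7.8]{GHJ}, together with the value of the
shift.

\begin{thm*}
Let $t \geq 0$, and let $|\mu,\bc_t\rangle$ be a highest weight vertex
of~$\cG_{\bc_t,e}$.

{\rm (a)} The $e$-core of $\Phi_t(\mu)$ is a $2$-core, say~$\Delta_s$.

{\rm (b)} There is an isomorphism of directed graphs
$$B(|(-,-),\bc_s\rangle) \longrightarrow B(|\mu,\bc_t\rangle)$$
which adds~$\kappa$ to all colours, where $2\kappa \equiv t - s$.
\end{thm*}
\begin{prf}
Let~$\fC$ be the $e$-core of $\fA := \fA(\mu,\bc_t)$. As $\wt(\fA)$ is
dominant,~$\fC$ is a $2$-core by Proposition~\ref{Key}. In view of
Lemma~\ref{Labels}, this is~(a).

The words of a $2$-core contain no~$R$. Thus~$\fC$ is a highest weight vertex
of the same weight as~$\fA$, and $B(\fC) \simeq B(\fA)$ by
Fact~\ref{Crystal}. Finally,~$\fC$ has partition~$\Delta_s$ and charge $t+1$,
so that $\fC = \fD_s + (t-s)$. By Lemma~\ref{Words}, translation by $t - s$
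maps $B(\fD_s)$ isomorphically onto $B(\fC)$ and adds~$\kappa$ to the colours.
\end{prf}

\subsection{}
\label{Examples}
As an illustration take $e = 3$ and the partition $(1^4) = \Phi_0(-,1^2)$ of
\cite[6.5]{GHJ}. Its abacus is $\Z_{\leq 2} \setminus \{ -2 \}$. The $0$-word
is empty, the $1$-word is~$AA$ and the $2$-word is~$RA$, so this is a highest
weight vertex. Moving the bead~$1$ to~$-2$ gives the $3$-core
$\Z_{\leq 0} \cup \{ 2 \} = \fD_1 - 1$. The component of
$|(-,1^2),(-1,0)\rangle$ is therefore a copy of that of $|(-,-),(0,0)\rangle$,
with all colours increased by~$1$.

The abaci met on the way to the $e$-core need not be highest weight vertices.
Still with $e = 3$, move the bead~$5$ of the highest weight vertex~$\fD_4$
to~$2$. The result $\Z_{\leq 3} \cup \{ 7, 9 \}$ has $1$-word~$AR$. This is the
reason for working with dominance.

\section{Further properties of the crystal graph}
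\label{Further}

The other results of \cite[Section~7]{GHJ} on the crystal graph also follow
quickly from Lemma~\ref{Words}.

\subsection{}
\label{OneHook}
Call $y \in \Z$ \emph{movable} in~$\fA$ if~$y$ is a bead and $y - e$ is a
hole. The operations (a$'$) and (b$'$) of \cite[7.3]{GHJ} move the largest
odd and the largest even movable bead, respectively. Hence the next statement
contains \cite[Lemma~7.7]{GHJ}.

\begin{prp*}
Let~$\fA$ be a highest weight vertex in which~$y$ is movable and $y + 2$ is
not. Let~$\fA'$ arise by moving~$y$ to $y - e$. Then~$\fA'$ is a highest
weight vertex, and $B(\fA) \simeq B(\fA')$ as coloured graphs.
\end{prp*}
\begin{prf}
Let $N(x)$ be the number of beads among $x, x + e, x + 2e, \ldots$. All
letters~$R$ of a word cancel if and only if no final segment has more
letters~$R$ than~$A$. So the highest weight vertices are characterized by
$N(x) \geq N(x+2)$ for all~$x$. Our move lowers $N(y)$ by~$1$ and leaves the
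other values of~$N$ alone, so we need $N(y) > N(y+2)$ in~$\fA$. If $y + 2$ is
a hole, then
$$N(y) > N(y+e) \geq N(y+e+2) = N(y+2).$$
Otherwise $y - e + 2$ is a bead, and
$$N(y) = N(y-e) \geq N(y-e+2) > N(y+2).$$
As~$\fA$ and~$\fA'$ have the same $e$-core, the isomorphism follows from
Proposition~\ref{Key} and Fact~\ref{Crystal}.
\end{prf}

\subsection{}
\label{Steinberg}
Next we treat the label of the Steinberg module
\cite[Proposition~7.5]{GHJ}.

\begin{prp*}
An abacus with partition $(1^n)$ is a highest weight vertex if and only if~$e$
divides~$n$ or $n-1$.
\end{prp*}
\begin{prf}
For $n \leq 1$ both conditions hold. Let $n \geq 2$ and translate the abacus
to $\Z_{\leq n} \setminus \{ 0 \}$. There is a single~$R$, at~$0$, and the
letters~$A$ are at $-2$, $n-1$ and~$n$. The~$R$ cancels exactly if
$n - 1 \equiv 0$ or $n \equiv 0$.
\end{prf}

\subsection{}
\label{Blocks}
Our last statement is \cite[Proposition~7.9]{GHJ}.

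\begin{prp*}
Distinct arrows starting at the same vertex lead to partitions with distinct
$e$-cores.
\end{prp*}
\begin{prf}
Fix a large~$n$ and count the beads $x \geq -n$ in each residue class. Passing
to the $e$-core does not change these numbers. An arrow of colour~$i$ lowers
the number for the class~$2i$ and for no other class. Distinct arrows from one
vertex have distinct colours, so the $e$-cores of their targets are distinct
abaci. These have the same charge, and hence distinct partitions.
\end{prf}

\end{document}
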